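\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The TMP on any number of parallel lines]{The truncated moment problem on the union of any number of parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the bivariate truncated moment problem (TMP) on the union of $n$ parallel lines for every $n\geq 3$, in even and odd degree and without any assumption on the rank of the moment matrix. In degree $2k$ the criterion consists of a linear matrix inequality in at most $\binom{n-2}{2}$ unknowns and a rank condition. For four lines we eliminate the unknown and obtain an explicit solution. We also prove that the form of the known solution for three lines does not persist. From four lines on, the closure of the moment cone is not defined by finitely many positivity conditions polynomial in the moments, and on five lines the least possible value of the top moment need not be expressible by radicals in the other moments. For $k\geq n-2$ we determine the Carath\'eodory numbers in degrees $2k-1$ and $2k$, and we show that $k+n-2$ is the least order of a positive extension of the moment matrix that guarantees a representing measure.
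\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $K\subseteq\RR^2$ be closed and let $\beta=(\beta_{i,j})_{i+j\leq d}$ be a real sequence of degree $d$. A \textbf{$K$--representing measure} for $\beta$ is a positive Borel measure $\mu$ supported in $K$ with
$$\beta_{i,j}=\int x^iy^j\,d\mu\qquad\text{whenever } i+j\leq d,$$
and the \textbf{truncated moment problem (TMP)} on $K$ is to decide whether there is one. The sequences that have such a measure form the \textbf{moment cone} $\cM_d(K)$. The \textbf{Carath\'eodory number} $C_d(K)$ is the least $r$ such that each of them has a $K$--representing measure with at most $r$ atoms. The \textbf{Riesz functional} $L_\beta$ is the linear map given by $L_\beta(x^iy^j)=\beta_{i,j}$. For $d=2k$, the \textbf{moment matrix} $M_k$ has entries $L_\beta(pq)$, where $p,q$ run over the monomials of degree at most $k$. It is positive semidefinite (psd) if a representing measure exists.

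This article concerns the TMP on the union of $n$ parallel lines (TMP--$n$pl). One line gives the truncated Hamburger moment problem (THMP), solved by Curto and Fialkow \cite{CF91}. Fialkow \cite{Fia15} solved the TMP--2pl and Yoo \cite{Yoo17} studied the sextic TMP--3pl. Our starting point is the work of Zalar \cite{Zal22}, who solved the TMP--3pl in every even degree $2k\geq6$ by a reduction to the THMP. His criterion requires two matrices built from $\beta$ to be psd, with further conditions in the singular cases. For general $n\leq k$ he gave a sufficient condition, the strict feasibility of a linear matrix inequality (LMI) in $\binom{n-1}{2}$ unknowns, which applies only if $M_k$ has the largest possible rank. He left open the remaining cases for $n\geq 4$, as well as the TMP--3pl of odd degree. Later work covers other reducible cubics \cite{YZ24,YZ25} and all plane cubics \cite{KZ25}; see \cite[Section 1]{BZ26} for a recent survey. To our knowledge, the TMP--$n$pl has not been solved for any $n\geq4$.

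Several quantitative results are known for curves. On a plane curve of degree $n$, Riener and Schweighofer \cite{RS18} proved $C_{2k-1}\leq nk$. On smooth compact curves of degree $n$, di Dio and Kummer \cite{DK21} proved $C_{2k}\in\{nk,nk+1\}$ for large $k$, and Baldi, Blekherman and Sinn \cite{BBS24} decided between the two values in genus one. Curto and Fialkow \cite{CF08} studied when a psd extension of $M_k$ of prescribed order guarantees a measure. Upper bounds on that order are known for the curves $y=q(x)$ \cite{Zal23} and for certain monomial curves \cite{NZZ26}.

Our first result is the solution of the TMP--$n$pl of degree $2k$ for all $n\geq3$ and $k\geq 2$ (Theorem \ref{even}). It includes all singular cases, uses at most $\binom{n-2}{2}$ unknowns, and gives the least number of atoms for each value of the unknowns. It also shows that a measure exists exactly when $M_k$ has a psd extension $M_{k+n-2}$ that respects the equation of the lines. This order is optimal for $k\geq n-2$, and so is the corresponding degree bound for sums of squares (Theorem \ref{sos}).

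Our second result answers the question whether the unknowns can be avoided, as they are for $n\leq 3$. For $n=4$ it suffices to test one explicit value, the median of three numbers computed from $\beta$ (Theorem \ref{four}). However, for $n\geq 4$ no finite list of psd conditions polynomial in $\beta$ describes the closure of the moment cone. For $n\geq5$, the least value of $\beta_{2k,0}$ that permits a measure cannot in general be written in radicals (Theorem \ref{no-formula}).

Our third result is the solution in odd degree (Theorem \ref{odd}). For $n=3$ it has no unknowns and answers the question in \cite[Remark 4.4]{Zal22}.

Finally, we compute the Carath\'eodory numbers (Theorem \ref{cara}). If $K$ is a union of $n\geq3$ parallel lines and $k\geq\max\{2,n-2\}$, then
$$
C_{2k}(K)=nk,\qquad
C_{2k-1}(K)=\begin{cases} n(k-1)+2,& n=3,4,\\ n(k-1)+1,& n\geq5.\end{cases}
$$
In degree $2k$, $\Rank M_k+\binom{n-1}{2}$ atoms also suffice, and this is sharp in the same range. That range contains the range $k\geq n$ of \cite{Zal22}, and the formula $C_{2k}(K)=nk$ fails for $2\leq k<n-2$. We obtain only upper bounds for $C_{2k}(K)$ when $k<n-3$ and for $C_{2k-1}(K)$ when $k<n-2$.

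\subsection{Reader's guide}
Section \ref{S2} collects the tools and introduces the unknowns. Section \ref{S3} treats even degree. Section \ref{S4} contains the explicit solution for four lines and the two obstructions. Section \ref{S5} treats odd degree, and Section \ref{S6} the number of atoms.

\section{Preliminaries}\label{S2}

Throughout, $n\geq 3$, $k\geq2$, $\alpha_1<\dots<\alpha_n$ and
$$K=\RR\times\{\alpha_1,\dots,\alpha_n\},\qquad \pi(y)=\prod_{l=1}^n(y-\alpha_l).$$
An affine change of coordinates brings any union of $n$ parallel lines to this form. We write $\cC(A)$ for the column space of a matrix $A$ and $A^\dagger$ for its Moore--Penrose inverse. The notation $A\succeq0$ (resp.\ $A\succ0$) means that $A$ is psd (resp.\ positive definite). A polynomial $u\in\RR[x]$ is identified with its vector of coefficients, and $[x^i]u$ is its coefficient of $x^i$. The zero measure counts as $0$--atomic.

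\subsection{Generalized Schur complements}

\begin{theorem}[{\cite{Alb69}}]\label{albert}
A real symmetric matrix $\left(\begin{smallmatrix}A&B\\B^T&C\end{smallmatrix}\right)$ is psd if and only if $A\succeq0$, $\cC(B)\subseteq\cC(A)$ and $C-B^TA^\dagger B\succeq0$.
\end{theorem}

In this case the matrix is congruent to $A\oplus(C-B^TA^\dagger B)$, so its rank is the sum of the ranks of these two blocks.

\subsection{Solution of the truncated Hamburger moment problem}

\begin{theorem}[{\cite[Section 3]{CF91}}]\label{hamburger}
Let $m\geq1$, $s_0,\dots,s_{2m}\in\RR$, $H=(s_{i+j})_{i,j=0}^{m-1}$, $b=(s_m,\dots,s_{2m-1})^T$ and $h=s_{2m}-b^TH^\dagger b$.
\begin{enumerate}
\item The sequence $(s_0,\dots,s_{2m-1})$ has a representing measure on $\RR$ if and only if $H\succeq0$ and $b\in\cC(H)$. It then has a $(\Rank H)$--atomic one, whose moment of order $2m$ is $b^TH^\dagger b$.
\item Assume the conditions in (1). Then $(s_0,\dots,s_{2m})$ has a representing measure on $\RR$ if and only if either $h=0$, or $h>0$ and $H\succ0$. In the second case it has an $(m+1)$--atomic one with any prescribed moment of order $2m+1$.
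\end{enumerate}
\end{theorem}

If the $s_i$ are the moments of a measure $\nu$, then $H$ is a Gram matrix in $L^2(\nu)$. Its kernel consists of the polynomials of degree less than $m$ that vanish on $\supp\nu$. In particular, $H$ is singular exactly when $\supp\nu$ has fewer than $m$ points.

\subsection{Distributing a sequence among the lines}\label{split}

Let $\lambda_l(y)$ be the Lagrange polynomial of degree $n-1$ that equals $1$ at $\alpha_l$ and $0$ at the other $\alpha_j$. Its leading coefficient is $w_l=1/\pi'(\alpha_l)$. The $w_l$ alternate in sign, $w_n>0$, and
\begin{equation}\label{w}
\sum_l w_l\alpha_l^j=0\qquad\text{for } 0\leq j\leq n-2.
\end{equation}

Let $\beta$ have degree $d\geq3$. A necessary condition for a $K$--representing measure is
\begin{equation}\label{rel}
L_\beta(\pi q)=0\qquad\text{for all } q\in\RR[x,y]\text{ with }\deg(\pi q)\leq d.
\end{equation}
Assume \eqref{rel}. We introduce a vector $t$ of unknown moments
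$$t_{i,j},\qquad\text{where}\quad i\leq d-2,\quad j\leq n-1,\quad i+j>d.$$
It has at most $\binom{n-2}{2}$ entries. For $n=3$ it is the empty vector, the only point of $\RR^0$. For each $i\leq d-2$, the Vandermonde system
$$
\sum_{l=1}^n\alpha_l^j s^l_i=\begin{cases}\beta_{i,j},& i+j\leq d,\\ t_{i,j},& i+j>d,\end{cases}\qquad j=0,\dots,n-1,
$$
has a unique solution $s^l_i=s^l_i(t)$, which is linear in $(\beta,t)$. By \eqref{rel}, the map $t\mapsto s(t)$ is an affine bijection onto the set of all solutions of
\begin{equation}\label{splitting}
\sum_{l=1}^n\alpha_l^js^l_i=\beta_{i,j}\qquad\text{for all } i\leq d-2,\ i+j\leq d.
\end{equation}
Hence the formula $L_t(x^iy^j)=\sum_l\alpha_l^js_i^l(t)$, for $i\leq d-2$ and all $j\geq0$, defines a linear extension $L_t$ of $L_\beta$. We have $s^l_i(t)=L_t(x^i\lambda_l)$, which is independent of $t$ if $i\leq d-n+1$. For $d\in\{2k-1,2k\}$ we put
$$G_l(t)=\big(s^l_{i+j}(t)\big)_{i,j=0}^{k-2},\qquad g_l(t)=\big(s^l_{k-1}(t),\dots,s^l_{2k-3}(t)\big)^T.$$

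A measure on $K$ will be written as $\mu=\sum_l\mu_l\otimes\delta_{\alpha_l}$, where the $\mu_l$ are measures on $\RR$. We say that $\mu$ has \textbf{parameter} $t$ if $\int x^id\mu_l=s^l_i(t)$ for all $l$ and all $i\leq d-2$. Every $K$--representing measure for $\beta$ has exactly one parameter. Conversely, a measure with parameter $t$ represents $\beta$ as soon as it has the three remaining moments $\beta_{d-1,0}$, $\beta_{d-1,1}$ and $\beta_{d,0}$.

\section{The TMP of even degree on the union of $n$ parallel lines}\label{S3}

Let $d=2k$, and set
$$\cB=\{x^iy^j\colon i\leq k-1,\ j\leq n-1\},\qquad \cB_0=\cB\setminus\{x^{k-1}y^j\colon j\geq2\}.$$
For $\beta$ satisfying \eqref{rel}, let $N(t)$, $A(t)$ and $M(t)$ be the matrices $(L_t(pq))_{p,q}$ indexed by $\cB$, $\cB_0$ and $\cB_0\cup\{x^k\}$, respectively. All their entries are defined. In the basis $x^i\lambda_l$ of $\Span\cB$, the matrix $N(t)$ becomes
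$$H_1(t)\oplus\dots\oplus H_n(t),\qquad\text{where}\quad H_l(t)=\big(s^l_{i+j}(t)\big)_{i,j=0}^{k-1}.$$
Let
$$T(\beta)=\{t\colon M(t)\succeq0,\ N(t)\succeq0\}.$$
We call $t$ \textbf{admissible} if $t\in T(\beta)$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $H_l(t)$ is invertible for some $l$.
\item[(b)] $\Rank M(t)=\Rank A(t)$.
\end{enumerate}

\begin{theorem}\label{even}
For a sequence $\beta$ of degree $2k$ the following are equivalent:
\begin{enumerate}
\item $\beta$ has a $K$--representing measure.
\item $\beta$ satisfies \eqref{rel} and an admissible $t$ exists.
\item $\beta$ extends to a sequence of degree $2(k+n-2)$ that satisfies \eqref{rel} in this degree and has a psd moment matrix.
\end{enumerate}
Moreover, the admissible vectors are exactly the parameters of the $K$--representing measures. The least number of atoms of such a measure with parameter $t$ is
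$$\max\{\Rank M(t),\Rank N(t)\}.$$
\end{theorem}

Let $e$ be the sequence of degree $2k$ with $e_{2k,0}=1$ and all other entries $0$. The next corollary describes what the LMI gives without conditions (a) and (b).

\begin{corollary}\label{closure}
\begin{enumerate}
\item The closure of $\cM_{2k}(K)$ is $\cM_{2k}(K)+\RR_{\geq0}e$. It consists of the sequences $\beta$ that satisfy \eqref{rel} and $T(\beta)\neq\emptyset$.
\item Let $k\geq n-3$ and let $\beta$ satisfy \eqref{rel}. If $T(\beta)$ has more than one point, then $\beta$ has a $K$--representing measure.
\end{enumerate}
\end{corollary}

The order of the extension in Theorem \ref{even} is optimal, and it has a counterpart for nonnegative polynomials.

\begin{theorem}\label{sos}
Every polynomial of degree at most $2k$ that is nonnegative on $K$ agrees on $K$ with a sum of two squares of polynomials of degree at most $k+n-2$. If $k\geq n-2$, then $k+n-2$ cannot be replaced by $k+n-3$, either here (with any number of squares) or in Theorem \ref{even}(3).
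\end{theorem}

\begin{remark}
\begin{enumerate}
\item Attaching a psd Hankel matrix to each line leads at once to an LMI in up to $\binom n2$ unknowns. Theorem \ref{even} removes the unknown moments of orders $2k-1$ and $2k$ in $x$, and decides which solutions come from measures. The reduction to the THMP is the method of \cite{Zal22}, where the lines are removed one at a time. Lemma \ref{core} treats them all at once. Its first step is a psd completion of least rank as in \cite{Dan92}, which \cite{Zal22} uses for a single missing entry.
\item For $n=3$, the matrices $M(t)$ and $N(t)$ are those of \cite[Theorem 4.2]{Zal22} up to congruence, and (a), (b) replace the case distinction there. For general $n$, both are principal submatrices of the matrix assumed positive definite in \cite[Theorem 5.1]{Zal22}. That theorem is therefore a special case of Theorem \ref{even}.
\end{enumerate}
\end{remark}

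\begin{lemma}\label{core}
Let $\beta$ satisfy \eqref{rel} and let $t\in T(\beta)$. There are $c\geq0$ and a $K$--representing measure $\nu$ for $\beta-ce$, with parameter $t$, such that each $\nu_l$ has $\Rank H_l(t)$ atoms and one of the following holds:
\begin{itemize}
\item $c=0$ and $\Rank M(t)\leq\Rank N(t)$.
\item $c>0$ and $\Rank M(t)=\Rank N(t)+1=\Rank A(t)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $\Span\cB$ the form $\langle p,q\rangle=L_t(pq)$. Let $E$ be the Euclidean space obtained by factoring out its kernel, and let $E_0$ be the image of $\Span\cB_0$. Then $\dim E=\Rank N(t)$ and $\dim E_0=\Rank A(t)$. Theorem \ref{albert}, applied to $M(t)$, gives $v'\in E_0$ with
$$\langle v',p\rangle=L_t(x^kp)\quad\text{for } p\in\cB_0,\qquad \delta:=\beta_{2k,0}-\|v'\|^2\geq0.$$
The rank of $M(t)$ is $\dim E_0$ if $\delta=0$ and $\dim E_0+1$ otherwise. If $E_0\neq E$, choose $v''\perp E_0$ with $\|v''\|^2=\delta$, and put $v=v'+v''$ and $c=0$. If $E_0=E$, put $v=v'$ and $c=\delta$. In both cases the assertion about ranks holds, and
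\begin{equation}\label{v}
\langle v,p\rangle=L_t(x^kp)\quad\text{for }p\in\Span\cB_0,\qquad \|v\|^2=\beta_{2k,0}-c.
\end{equation}

Represent $v$ by $\sum_lv_l(x)\lambda_l(y)$ with $\deg v_l\leq k-1$, and define $s^l_{2k-1}=\langle v,x^{k-1}\lambda_l\rangle$. For $i\leq k-2$ we have $x^i\lambda_l\in\Span\cB_0$, so $\langle v,x^i\lambda_l\rangle=s^l_{k+i}$ by \eqref{v}. Thus
$$H_l(t)v_l=(s^l_k,\dots,s^l_{2k-1})^T.$$
By Theorem \ref{hamburger}(1), the sequence $(s^l_0,\dots,s^l_{2k-1})$ has a $(\Rank H_l(t))$--atomic representing measure $\nu_l$ with $\int x^{2k}d\nu_l=v_l^TH_l(t)v_l$. The measure $\nu=\sum_l\nu_l\otimes\delta_{\alpha_l}$ has parameter $t$. By \eqref{v}, it satisfies $\int x^{2k}d\nu=\|v\|^2=\beta_{2k,0}-c$ and
\[
\int x^{2k-1}y^jd\nu=\sum_l\alpha_l^js^l_{2k-1}=\langle v,x^{k-1}y^j\rangle=\beta_{2k-1,j}\qquad\text{for } j=0,1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
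We begin with $(1)\Rightarrow(2)$. Let $\mu$ be a $K$--representing measure with parameter $t$. Then $M(t)$ and $N(t)$ are Gram matrices in $L^2(\mu)$. So they are psd, and their ranks are at most the cardinality of $\supp\mu$. If (a) fails, each $\mu_l$ has at most $k-1$ atoms. Interpolating on each line, we see that $x^k$ agrees on $\supp\mu$ with a combination of the polynomials $x^i\lambda_l$, $i\leq k-2$. This gives (b), so $t$ is admissible.

Next we show that (2) implies (1) and (3). Let $t$ be admissible and take $\nu$ and $c$ from Lemma \ref{core}. If $c=0$, then $\nu$ represents $\beta$. If $c>0$, then (b) fails, so $H_l(t)\succ0$ for some $l$. By Theorem \ref{hamburger}(2), we can replace this $\nu_l$ by a $(k+1)$--atomic measure whose moment of order $2k$ is larger by $c$ and whose lower moments are unchanged. In both cases we obtain a representing measure with parameter $t$ and $\max\{\Rank M(t),\Rank N(t)\}$ atoms. Its higher moments give (3). This also proves the last two assertions of the theorem.

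It remains to prove $(3)\Rightarrow(2)$. Put $m=k+n-2$ and let $L$ be the Riesz functional of the extension. Two polynomials of degree at most $2m$ that agree on $K$ differ by a multiple of $\pi$, so $L$ takes the same value on them. Note that $2k+n-1\leq 2m$. For $t_{i,j}=L(x^iy^j)$, the matrices $M(t)$ and $N(t)$ are therefore principal submatrices of $M_m$, and $t\in T(\beta)$.

Suppose that (a) fails. Let $u\in\RR[x]$ satisfy $\deg u\leq k-1$ and $L(u^2\lambda_l)=0$. Then $L((u\lambda_l)^2)=0$. For $a\in\RR$, both $u\lambda_l$ and $(x+a)^2u$ have degree at most $m$, so the Cauchy--Schwarz inequality gives
$$L\big((x+a)^2u^2\lambda_l\big)=0.$$
Start with a monic $u\in\ker H_l(t)$ and apply this repeatedly. With a suitable choice of $a$ in the last step, we obtain a monic polynomial $u_l$ of degree $k$ with $[x^{k-1}]u_l=0$ and $L(u_l^2\lambda_l)=0$. Then $q=\sum_lu_l\lambda_l$ lies in $x^k+\Span\cB_0$, and $L(q^2)=\sum_lL(u_l^2\lambda_l)=0$. Hence (b) holds.
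\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
(1) If \eqref{rel} holds and $T(\beta)\neq\emptyset$, then $\beta\in\cM_{2k}(K)+\RR_{\geq0}e$ by Lemma \ref{core}. This set lies in the closure of $\cM_{2k}(K)$, because the moments of $r^{-2k}\delta_{(r,\alpha_1)}$ tend to $e$ as $r\to\infty$. Conversely, the parameter of a representing measure satisfies
$$|t_{i,j}|\leq(\beta_{0,0}+\beta_{2k,0})\max_l|\alpha_l|^j.$$
So if a sequence of elements of $\cM_{2k}(K)$ converges to $\beta$, the parameters of their measures have a convergent subsequence. The limit lies in $T(\beta)$, and \eqref{rel} passes to the limit as well.

(2) Let $t'\neq t''$ lie in $T(\beta)$, and let $\nu',\nu''$ be their measures from Lemma \ref{core}. Suppose that (a) fails at the midpoint. Then for each $l$ the psd matrices $H_l(t')$ and $H_l(t'')$ have a common nonzero kernel vector. So $\nu'_l$ and $\nu''_l$ are supported on a common set of at most $k-1$ points. Their moments up to order $k-2$ agree, since $k-2\leq 2k-n+1$. Hence $\nu'=\nu''$ and $t'=t''$, a contradiction. Thus the midpoint is admissible.
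\end{proof}

\begin{proof}[Proof of Theorem \ref{sos}]
Let $p\geq0$ on $K$ with $\deg p\leq 2k$, and let $a\geq0$ be its coefficient of $x^{2k}$. For real $x$, write $p(x,\alpha_l)=|q_l(x)|^2$ with $q_l\in\mathbb C[x]$ of degree at most $k$. Multiplying $q_l$ by a constant of modulus one, we arrange that $[x^k]q_l=\sqrt a$. Then $q=\sum_lq_l\lambda_l$ is a complex combination of $x^k$ and the elements of $\cB$, so $\deg q\leq k+n-2$. On $K$ we have $p=(\operatorname{Re}q)^2+(\operatorname{Im}q)^2$.

Now let $k\geq n-2$. Let $f_1(x)=x^k+\frac12x^{k-2}+\cdots$ be the polynomial part of the expansion of $x^k\sqrt{1+x^{-2}}$ at infinity. Then $r=x^{2k}+x^{2k-2}-f_1^2$ has degree at most $k-1$. Put
$$f(x,y)=\prod_{j=1}^k\big(x-jR(y-\alpha_1)\big)+f_1(x)-x^k,\qquad p=f^2+r(x)\lambda_1(y).$$
As $R\to\infty$, the polynomial $R^{-k}f(Rx,\alpha_l)$ tends to $\prod_j(x-j(\alpha_l-\alpha_1))$. So we can fix $R$ such that $f(x,\alpha_l)$ has $k$ distinct real zeros for every $l\geq2$. Since $k+n-2\leq 2k$, the degree of $p$ is $2k$, and
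$$p(x,\alpha_1)=x^{2k-2}(x^2+1),\qquad p(x,\alpha_l)=f(x,\alpha_l)^2\quad\text{for } l\geq2.$$
In particular, $p\geq0$ on $K$.

\medskip\noindent\textbf{Claim.} On $K$, $p$ is not a sum of squares of polynomials of degree at most $k+n-3$.

\medskip\noindent\textit{Proof of Claim.} Suppose it is, and let $q^2$ be one of the squares. The restriction of $q$ to each line has degree at most $k$. Let $a(y)$ and $b(y)$ be the coefficients of $x^k$ and $x^{k-1}$ in $q$, so that $\deg a\leq n-3$ and $\deg b\leq n-2$. For $l\geq2$, the polynomial $q(x,\alpha_l)$ vanishes at the zeros of $f(x,\alpha_l)$ and hence equals $a(\alpha_l)f(x,\alpha_l)$. The coefficient of $x^{k-1}$ in $f$ is $\kappa(y-\alpha_1)$ for a constant $\kappa$. Thus $b-\kappa(y-\alpha_1)a$ has $n-1$ zeros and vanishes identically, which gives $b(\alpha_1)=0$. Since $x^{k-1}$ divides $q(x,\alpha_1)$, we get $q(x,\alpha_1)=a(\alpha_1)x^k$. This holds for each square, contradicting the formula for $p(x,\alpha_1)$.\hfill$\blacksquare$

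\medskip
Let $V$ be the space of restrictions to $K$ of polynomials of degree at most $2(k+n-3)$. The sums of squares in the Claim form a closed convex cone in $V$. Indeed, fix a measure with support $K$ and finite moments. In an orthonormal basis, the trace of a Gram matrix of a sum of squares equals the integral of that sum, so a convergent sequence of sums has bounded Gram matrices. By separation, some linear functional on $V$ is nonnegative on this cone and negative at $p$. It defines a sequence of degree $2(k+n-3)$ that satisfies \eqref{rel} and has a psd moment matrix. Its truncation to degree $2k$ has no $K$--representing measure, because $p\geq0$ on $K$.
\end{proof}

\section{Explicit solutions and their limits}\label{S4}

Let $n=4$ and let $\beta$ have degree $2k$ and satisfy \eqref{rel}. The only unknown is $t=t_{2k-2,3}$. Placing $x^{k-2}y^3$ and $x^k$ last among the indices of $M(t)$, we have
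$$
H_l(t)=\begin{pmatrix}G_l&g_l\\ g_l^T&s^l_{2k-2}(0)+w_lt\end{pmatrix},\qquad
M(t)=\begin{pmatrix}D&\mathbf a&\mathbf b\\ \mathbf a^T&a_0&t\\ \mathbf b^T&t&\beta_{2k,0}\end{pmatrix},
$$
where $t$ occurs only in the places shown. In particular, $A=A(t)$ is independent of $t$. Define
\begin{gather*}
t_l=\frac{g_l^TG_l^\dagger g_l-s^l_{2k-2}(0)}{w_l}\qquad(l=1,\dots,4),\\
t_-=\max\{t_2,t_4\},\qquad t_+=\min\{t_1,t_3\},\qquad t_0=\mathbf a^TD^\dagger\mathbf b,
\end{gather*}
and let $t^*$ be the median of $t_-$, $t_0$, $t_+$.

\begin{theorem}\label{four}
Let $n=4$. A sequence $\beta$ of degree $2k$ has a $K$--representing measure if and only if it satisfies \eqref{rel} and $t^*$ is admissible.
\end{theorem}

\begin{corollary}\label{four-generic}
Let $n=4$ and assume \eqref{rel}, $A\succ0$ and $t_-<t_+$. Then membership of $\beta$ in $\cM_{2k}(K)$ and membership in its closure are both equivalent to
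\begin{equation}\label{threshold}
\beta_{2k,0}\geq\mathbf b^TD^{-1}\mathbf b+\frac{\dist(t_0,[t_-,t_+])^2}{a_0-\mathbf a^TD^{-1}\mathbf a}.
\end{equation}
\end{corollary}

For three lines, the closure of the moment cone is defined by \eqref{rel} and two psd conditions linear in $\beta$. For four lines, the bound \eqref{threshold} is piecewise rational in the other moments. Neither description survives the addition of a line.

\begin{theorem}\label{no-formula}
Let $2k\geq n-1$.
\begin{enumerate}
\item If $n\geq4$, the closure of $\cM_{2k}(K)$ is not the solution set of finitely many polynomial inequalities $F_i(\beta)\geq0$. In particular, it is not defined by \eqref{rel} and positive semidefiniteness of finitely many matrices whose entries are polynomials in $\beta$.
\item Let $k\geq3$ and let $K$ contain the lines $y=0,\pm1,\pm2$. There are integers $\beta_{i,j}$, $(i,j)\neq(2k,0)$, and a real number $\tau$ with the following properties. The sequence $\beta$ has a $K$--representing measure if and only if $\beta_{2k,0}\geq\tau$, and $\tau$ is algebraic of degree $5$ and not expressible by radicals over $\QQ$.
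\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) contrasts with the case of plane cubics, where the closed moment cone is given by an LMI in the moments alone \cite{KZ25}. Its proof uses the standard observation that a set is not basic closed semialgebraic if an arc of its boundary continues algebraically into its interior. For general semidefinite programs, optimal values of high algebraic degree were studied in \cite{NRS10}. By quantifier elimination, some Boolean combination of polynomial inequalities does describe $\cM_{2k}(K)$. Theorem \ref{no-formula} excludes the two forms that such a description takes for $n=3$ and $n=4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{four}]
By Theorem \ref{even}, we must show that $t^*$ is admissible if some $t'$ is. Theorem \ref{albert}, applied at $t'$, gives $G_l\succeq0$, $g_l\in\cC(G_l)$, $D\succeq0$, $\mathbf a,\mathbf b\in\cC(D)$ and
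$$\delta_1:=a_0-\mathbf a^TD^\dagger\mathbf a\geq0,\qquad\delta_2:=\beta_{2k,0}-\mathbf b^TD^\dagger\mathbf b\geq0.$$
None of these conditions involves $t$. The Schur complement of $G_l$ in $H_l(t)$ is $w_l(t-t_l)$, and $w_1,w_3<0<w_2,w_4$. Therefore
\begin{equation}\label{interval}
T(\beta)=\{t\in[t_-,t_+]\colon (t-t_0)^2\leq\delta_1\delta_2\}.
\end{equation}
This set is nonempty and $t^*$ is the point of $[t_-,t_+]$ nearest to $t_0$, so $t^*\in T(\beta)$.

Suppose that (a) fails at $t^*$. Then the measures $\nu_l$ that Lemma \ref{core} gives at $t^*$ have at most $k-1$ atoms. So each $\ker H_l(t^*)$ contains a monic polynomial $u_l$ of degree $k-1$, and
$$0\leq u_l^TH_l(t')u_l=w_l(t'-t^*)\qquad\text{for all } l.$$
Since the $w_l$ take both signs, $t^*=t'$, which is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four-generic}]
Since $A\succ0$, we have $G_l\succ0$, $D\succ0$ and $\delta_1>0$. The computation leading to \eqref{interval} shows that $T(\beta)\neq\emptyset$ is equivalent to \eqref{threshold}. Every $t\in T(\beta)$ satisfies (a), because $H_2(t)\succ0$ for $t>t_-$ and $H_1(t)\succ0$ for $t<t_+$. Now apply Theorem \ref{even} and Corollary \ref{closure}(1).
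\end{proof}

\begin{proof}[Proof of Theorem \ref{no-formula}]
Let $K'\subseteq K$ be a union of at least four of the lines, and let $\beta$ satisfy \eqref{rel} for $K'$. If the line $y=\alpha_l$ is not in $K'$, then $L_\beta(\lambda_l)=0$; this value is defined because $n-1\leq 2k$. So every $K$--representing measure for $\beta-ce$, $c\geq0$, is supported in $K'$. By Corollary \ref{closure}(1), the cone $\cM_{2k}(K')$ and its closure are thus linear sections of $\cM_{2k}(K)$ and its closure. It therefore suffices to prove (1) for $n=4$ and (2) for $n=5$. The latter is done in Example \ref{quintic}.

Let $n=4$. The moments $\beta_{i,j}$ with $j\leq3$ are linear coordinates on the space defined by \eqref{rel}. The conditions $A\succ0$ and $t_-<t_+$ define an open subset of this space. It contains the moments of every measure with $k$ atoms on each line.

\medskip\noindent\textbf{Claim.} At some point of this subset, $D^{-1}\mathbf a$ has a nonzero entry in the row $x^{k-1}$ or $x^{k-1}y$.

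\medskip\noindent\textit{Proof of Claim.} Let $S$ be the span of the indices of $D$ other than these two. Let $q$ be the element of $x^{k-2}y^3+S$ that is orthogonal to $S$ for the inner product $A$. If both entries vanish, then $q$ is orthogonal to all indices of $D$, so $L_\beta(x^{k-1}q)=0$. But $q$ depends only on the $\beta_{i,j}$ with $i\leq 2k-4$, and $L_\beta(x^{k-1}q)$ is $\beta_{2k-3,3}$ plus a function of the other coordinates. A small change of $\beta_{2k-3,3}$ makes it nonzero.\hfill$\blacksquare$

\medskip
Fix such a point. The moments $\beta_{2k-1,0}$ and $\beta_{2k-1,1}$ occur only in $\mathbf b$, and by the Claim $t_0$ is a nonconstant affine function of one of them. Vary this moment and $\beta_{2k,0}$. The resulting plane is parametrized polynomially by $\xi=t_0$ and $z=\delta_1\delta_2$. By Corollary \ref{four-generic}, it meets the closure of $\cM_{2k}(K)$ in
$$\Omega=\{(\xi,z)\colon z\geq\dist(\xi,[t_-,t_+])^2\}.$$
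Suppose that $\Omega=\{F_1\geq0,\dots,F_r\geq0\}$ with nonzero $F_i\in\RR[\xi,z]$. Put $P=z-(\xi-t_+)^2$ and write $F_i=P^{m_i}\widetilde F_i$ with $P\nmid\widetilde F_i$. Choose two points of the parabola $P=0$ at which no $\widetilde F_i$ vanishes, the first with $t_-<\xi<t_+$ and the second with $\xi>t_+$. The first is interior to $\Omega$, so every $m_i$ is even. The points above the second lie in $\Omega$, so every $\widetilde F_i$ is positive at the second. Then the second point is interior to $\Omega$ as well, which is false. This proves the first assertion of (1). The other follows because a symmetric matrix is psd exactly when all its principal minors are nonnegative.
\end{proof}

\begin{example}\label{quintic}
Let $K$ consist of the lines $y=0,\pm1,\pm2$ and let $k\geq3$. We construct the sequence in Theorem \ref{no-formula}(2). The polynomials given by $U_0=1$, $U_1=x$ and $U_{i+1}=xU_i-U_{i-1}$ are monic, have integer coefficients, and satisfy
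$$U_iU_j=U_{i+j}+U_{i+j-2}+\dots+U_{|i-j|}.$$
Define a triple $\Lambda=(\Lambda_0,\Lambda_1,\Lambda_2)$ of linear functionals on the polynomials in $x$ of degree at most $2k$ by
\begin{gather*}
\Lambda(U_0)=m:=(3,4,1),\qquad\Lambda(U_i)=0\quad(1\leq i\leq 2k-3),\\
\Lambda(U_{2k-2})=(-6,4,10),\qquad\Lambda(U_{2k-1})=(16,0,0),
\end{gather*}
with $\Lambda(U_{2k})$ arbitrary. Put $\beta_{i,j}=0$ for odd $j$ and $\beta_{i,j}=\sum_{r=0}^2r^j\Lambda_r(x^i)$ for even $j$, where $0^0=1$. Then $\beta_{2k,0}$ is arbitrary, all other moments are integers, and $\zeta:=L_\beta(U_k^2)$ differs from $\beta_{2k,0}$ by a fixed integer.

A representing measure can be symmetrized under $y\mapsto-y$. It is then determined by three measures $\mu_0,\mu_1,\mu_2$ on $\RR$, where $\mu_r$ is the projection of its part on $|y|=r$. Such a triple represents $\beta$ exactly when
$$\sum_rr^{2j}\int U_i\,d\mu_r=\sum_rr^{2j}\Lambda_r(U_i)\qquad\text{for } i+2j\leq 2k.$$
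These equations determine $(\int U_i\,d\mu_r)_r$ completely for $i\leq 2k-4$, and up to a multiple of $\omega=(3,-4,1)$ for $i=2k-3,2k-2$. For $i=2k-1,2k$ they determine only the sum over $r$. So the possible Gram matrices of $U_0,\dots,U_k$ are
$$
m_rI_{k-3}\oplus\begin{pmatrix}m_r&0&0&a_r\\0&m_r&a_r&b_r\\0&a_r&m_r+b_r&c_r\\a_r&b_r&c_r&d_r\end{pmatrix},\qquad
\begin{array}{ll}a=\sigma\omega,&\sum_rc_r=16,\\[0.4em] b=(-6,4,10)+\rho\omega,&\sum_rd_r=\zeta,\end{array}
$$
with $\sigma,\rho\in\RR$. Let $S_r$ be the $2\times2$ Schur complement of the leading block $m_rI_{k-1}$, and let $h_r$ be its upper left entry. Then
\begin{gather*}
h_0=3(\rho-1-\sigma^2),\qquad h_1=4(2-\rho-\sigma^2),\qquad h_2=11+\rho-\sigma^2,\\
S:=S_0+S_1+S_2=\begin{pmatrix}16-8\sigma^2&16-8\sigma\rho\\16-8\sigma\rho&\zeta-116-8\sigma^2-8\rho^2\end{pmatrix}.
\end{gather*}
If a measure exists, every $S_r$ is psd. From $h_0,h_1\geq0$ we get $\sigma^2\leq\frac12$ and $\rho-\sigma\geq\sigma^2-\sigma+1>0$. Then $S\succeq0$ gives
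$$\zeta\geq132+8\sigma^2+\frac{16(\rho-\sigma)^2}{2-\sigma^2}\geq132+8R(\sigma),\qquad R(\sigma):=\sigma^2+\frac{2(\sigma^2-\sigma+1)^2}{2-\sigma^2}.$$
We have $R'(\sigma)=-2f(\sigma)/(2-\sigma^2)^2$, where
$$f(\sigma)=\sigma^5-2\sigma^4-4\sigma^3+14\sigma^2-18\sigma+4.$$
The polynomial $f$ changes sign on each of $(-3,-2)$, $(0,\frac12)$ and $(2,3)$. It has no further real zeros, by Descartes' rule applied to $f(1+u)=u^5+3u^4-2u^3-5u-5$. So $R$ attains its minimum on $(-\sqrt2,\sqrt2)$ at the zero $\sigma^*\in(0,\frac12)$, and $\zeta\geq132+8R(\sigma^*)$ is necessary.

Conversely, assume this inequality and take $\sigma=\sigma^*$, $\rho=1+\sigma^2$. Then $h_0=0$, $h_1,h_2>0$ and $S\succeq0$. Choose $c_r,d_r$ so that $S_r=h_rS/(h_1+h_2)$. All three Gram matrices are then psd. For $r=0$ the Schur complement $S_0$ is zero, and for $r=1,2$ the leading $k\times k$ block is positive definite. So Theorem \ref{hamburger} provides the three measures. Thus $\tau$ equals $8R(\sigma^*)$ plus an integer.

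Modulo $3$, the polynomial $f$ has no zeros. Its remainders on division by the irreducible quadratics $\sigma^2+1$, $\sigma^2+\sigma-1$, $\sigma^2-\sigma-1$ are $-\sigma$, $\sigma$, $1-\sigma$. Hence $f$ is irreducible over $\QQ$. As it has exactly two nonreal zeros, its Galois group is the symmetric group on five letters. If $R(\sigma^*)$ were rational, $\sigma^*$ would be a zero of the rational quartic $(2-\sigma^2)(R(\sigma)-R(\sigma^*))$, which is impossible. Since $5$ is prime, $\QQ(\tau)=\QQ(\sigma^*)$. So $\tau$ has degree $5$ and is not expressible by radicals.
\end{example}

\section{The TMP of odd degree on the union of $n$ parallel lines}\label{S5}

Let $d=2k-1$ and assume \eqref{rel}. With $G_l=G_l(t)$ and $g_l=g_l(t)$ as in Subsection \ref{split}, let $\widehat g_l$ be obtained from $g_l$ by deleting the first entry and appending $g_l^TG_l^\dagger g_l$. Define
\begin{gather*}
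\gamma_j=\beta_{2k-2,j}-\sum_l\alpha_l^j\,g_l^TG_l^\dagger g_l\quad(j=0,1),\qquad
\eta=\beta_{2k-1,0}-\sum_l\widehat g_l^{\,T}G_l^\dagger g_l,\\
J=\{\alpha_l\colon G_l\succ0\}.
\end{gather*}
These quantities depend on $t$. For $n=3$ they are determined by $\beta$.

\begin{theorem}\label{odd}
A sequence $\beta$ of degree $2k-1$ has a $K$--representing measure if and only if it satisfies \eqref{rel} and there is $t$ such that $G_l\succeq0$ and $g_l\in\cC(G_l)$ for all $l$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma_0=\gamma_1=\eta=0$.
\item[(ii)] $\gamma_0>0$ and $\gamma_1/\gamma_0$ lies in the convex hull of $J$.
\end{enumerate}
Moreover, these $t$ are exactly the parameters of the $K$--representing measures. The least number of atoms of such a measure with parameter $t$ is $\sum_l\Rank G_l+\varepsilon$. Here $\varepsilon=0$ in case (i), while in case (ii), $\varepsilon=1$ if $\gamma_1/\gamma_0\in J$ and $\varepsilon=2$ otherwise.
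\end{theorem}

\begin{proof}
Let $\mu$ be a measure with parameter $t$ and finite moments up to degree $2k-1$, and put
$$h_l=\int x^{2k-2}d\mu_l-g_l^TG_l^\dagger g_l.$$
By Theorem \ref{hamburger}, we have $G_l\succeq0$, $g_l\in\cC(G_l)$ and $h_l\geq0$, and $h_l>0$ is possible only if $\alpha_l\in J$. The support of $\mu_l$ has at least $\Rank G_l$ points, and at least one more if $h_l>0$. Let $\varphi_l=G_l^\dagger g_l$, viewed as a polynomial. Then $h_l=\int(x^{k-1}-\varphi_l)^2d\mu_l$. So if $h_l=0$, then $x^{k-1}=\varphi_l$ on $\supp\mu_l$, and
\begin{equation}\label{odd-moment}
\int x^{2k-1}d\mu_l=\int x^k\varphi_l\,d\mu_l=\widehat g_l^{\,T}G_l^\dagger g_l.
\end{equation}

If $\mu$ represents $\beta$, then
\begin{equation}\label{h}
\sum_lh_l=\gamma_0,\qquad\sum_l\alpha_lh_l=\gamma_1.
\end{equation}
If all $h_l$ vanish, \eqref{odd-moment} gives (i). Otherwise \eqref{h} gives (ii). In both cases at least $\varepsilon$ of the $h_l$ are positive, which proves the lower bound on the number of atoms.

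Conversely, let $t$ be as in the theorem. Theorem \ref{hamburger}(1) gives a measure with parameter $t$, with $\Rank G_l$ atoms on the $l$-th line and all $h_l=0$. In case (i) it represents $\beta$, by \eqref{odd-moment}. In case (ii), solve \eqref{h} with exactly $\varepsilon$ positive numbers $h_l$, all with $\alpha_l\in J$, and the others zero. Theorem \ref{hamburger}(2) realizes each positive $h_l$ with one additional atom. It also lets us prescribe the moment of order $2k-1$ on these lines, and we use this to match $\beta_{2k-1,0}$.
\end{proof}

\section{The number of atoms in a minimal representing measure}\label{S6}

\begin{theorem}\label{cara}
\begin{enumerate}
\item Every $\beta\in\cM_{2k}(K)$ has a $K$--representing measure with at most $\Rank M_k+\binom{n-1}{2}$ atoms. If $k\geq n-2$, some $\beta$ requires this many.
\item $C_{2k}(K)\leq n(k-1)+\min\{n,k+2\}$, with equality if $k\geq n-3$. In particular, $C_{2k}(K)=nk$ if and only if $k\geq n-2$.
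\item If $n\in\{3,4\}$, then $C_{2k-1}(K)=n(k-1)+2$.
\item If $n\geq5$, then $C_{2k-1}(K)\leq n(k-1)+1$, with equality if $k\geq n-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=3$ and $k\geq3$, the upper bounds in (1) and (2) follow from \cite[Theorem 4.2]{Zal22}. The use of grids and their Hilbert functions for lower bounds comes from \cite{RS18,DK21}. Parts (3) and (4) lower the general bound $nk$ of \cite{RS18} by $n-2$ and $n-1$, respectively.
\end{remark}

The following lemma is needed only when $k\leq n-3$.

\begin{lemma}\label{many-lines}
If $n\geq k+3$, every $\beta\in\cM_{2k}(K)$ has a $K$--representing measure $\mu$ such that $\supp\mu_l$ has fewer than $k$ points for some $l$.
\end{lemma}

\begin{proof}
Let $c\geq0$ be the largest number such that $\beta'=\beta-ce$ lies in the closure of $\cM_{2k}(K)$. By Corollary \ref{closure}(1), Lemma \ref{core} and the maximality of $c$, the sequence $\beta'$ has a representing measure $\nu$ with at most $k$ atoms on each line.

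\medskip\noindent\textbf{Claim.} The conclusion of the lemma holds for $\beta'$.

\medskip\noindent\textit{Proof of Claim.} We may assume that every $\nu_l$ has exactly $k$ atoms. Let $H_l\succ0$ and $b_l$ be formed from the moments of $\nu_l$ as in Theorem \ref{hamburger}, with $m=k$. The atoms are the zeros of $u_l=x^k-\varphi_l$, where $\varphi_l=H_l^{-1}b_l$. Fix $1\leq j\leq k$ and $z\in\RR^n$ with $\sum_lz_l\alpha_l^i=0$ for $0\leq i\leq j$, and add $\epsilon z_l$ to the moment of order $2k-j$ of each $\nu_l$. For small $|\epsilon|$, Theorem \ref{hamburger}(1) gives a measure with the moments of $\beta'$, except that the moment of $x^{2k}$ is the perturbed value of $\sum_lb_l^TH_l^{-1}b_l$. By the maximality of $c$, this value is least at $\epsilon=0$. Differentiating in $\epsilon$, we get
$$0=\sum_l\big(2\varphi_l^T\dot b_l-\varphi_l^T\dot H_l\varphi_l\big)=-\sum_lz_l\,[x^{2k-j}]u_l^2.$$
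As this holds for all such $z$, the numbers $[x^{2k-j}]u_l^2$ are the values at the $\alpha_l$ of one polynomial of degree at most $j$. By induction on $j$ the same is true of the numbers $[x^{k-j}]u_l$, because
$$[x^{2k-j}]u_l^2=2\,[x^{k-j}]u_l+\sum_{0<i<j}[x^{k-i}]u_l\cdot[x^{k-j+i}]u_l.$$
Hence $u_l=f(x,\alpha_l)$ for a polynomial $f$ of total degree $k$ that is monic of degree $k$ in $x$.

Division by $f$ and then by $\pi$ does not raise the total degree. So on $\supp\nu$, every polynomial of degree at most $2k$ agrees with a combination of the elements of $\cB$ of degree at most $2k$. There are fewer than $nk$ of these, since $x^{k-1}y^{n-1}$ has degree greater than $2k$. The moment sequences of the $nk$ atoms are thus linearly dependent, and Carath\'eodory's theorem for cones lets us remove an atom.\hfill$\blacksquare$

\medskip
If $c=0$ we are done, so let $c>0$. The sequences $\beta$ and $\beta'$ have the same unknowns, and we form all matrices from $\beta$. Let $Q$ be the matrix with entry $1$ in position $(x^k,x^k)$ and zeros elsewhere. The Claim gives a vector $t'$, an index $r$ and a monic polynomial $u$ of degree $k-1$ with
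$$M(t')\succeq cQ,\qquad N(t')\succeq0,\qquad u^TH_r(t')u=0.$$
Let $t''$ be admissible for $\beta$. We may assume that $N(t'')\succ0$, since otherwise any representing measure with parameter $t''$ is as required. Define $t''_\theta$ by subtracting $\theta w_l/w_r$ from each $s^l_{2k-2}(t'')$. By \eqref{w}, this preserves \eqref{splitting} and does not change $A(t'')\succ0$. Fix $\Theta>u^TH_r(t'')u$. By Theorem \ref{albert}, there is $C>0$ with $M(t''_\theta)\succeq-CQ$ for $0\leq\theta\leq\Theta$. Then
$$t_\theta=\frac{Ct'+ct''_\theta}{C+c}$$
satisfies $M(t_\theta)\succeq0$ for $0\leq\theta\leq\Theta$. The matrix $N(t_\theta)$ is positive definite at $\theta=0$, while $u^TH_r(t_\Theta)u<0$. At the first $\theta$ for which $N(t_\theta)$ is singular, we have $t_\theta\in T(\beta)$, and $H_l(t_\theta)\succ0$ whenever $w_l/w_r<0$. So $t_\theta$ is admissible, and any representing measure with this parameter is as required.
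\end{proof}

\begin{proof}[Proof of Theorem \ref{cara}]
\textit{Upper bounds in (1) and (2).} Let $t$ be admissible. At most $\binom{n-1}{2}$ elements of $\cB$ have degree greater than $k$, with equality if $k\geq n-2$. Deleting the corresponding rows and columns from $M(t)$ or $N(t)$ leaves a principal submatrix of $M_k$. Deleting one index from a psd matrix lowers its rank by at most one. So Theorem \ref{even} gives the bound in (1).

For (2), choose a representing measure $\mu$ for which the number $n'$ of lines containing at least $k$ points of $\supp\mu$ is least. If $n'\geq k+3$, then Lemma \ref{many-lines}, applied to the restriction of $\mu$ to these $n'$ lines, contradicts this choice. So $n'\leq\min\{n,k+2\}$. The parameter $t$ of $\mu$ satisfies $\Rank N(t)\leq n(k-1)+n'$, and $M(t)$ has size $n(k-1)+3$. Theorem \ref{even} now gives the bound.

\medskip\noindent\textit{Lower bounds in (1) and (2).} Let $Z=\{1,\dots,k\}\times\{\alpha_1,\dots,\alpha_n\}$ and $f=\prod_{i=1}^k(x-i)$. If $\beta\in\cM_{2k}(Z)$, then $L_\beta(f^2)=0$, so all its $K$--representing measures are supported in $Z$. The elements of $\cB$ form a basis of the functions on $Z$. Dividing by $f$ and $\pi$, we see that those of degree at most $m$ span the restrictions to $Z$ of all polynomials of degree at most $m$.

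Thus $\cM_{2k}(Z)$ has dimension $nk$ if $k\geq n-2$, and $nk-1$ if $k=n-3$. A convex cone is not covered by finitely many cones of smaller dimension, so some $\beta\in\cM_{2k}(Z)$ requires this many atoms. This proves (2). If $k\geq n-2$, the measure of such a $\beta$ has support $Z$. Taking $m=k$ gives $\Rank M_k=nk-\binom{n-1}{2}$, which proves (1).

\medskip\noindent\textit{Upper bounds in (3) and (4).} Theorem \ref{odd} gives $C_{2k-1}(K)\leq n(k-1)+2$. Let $n\geq5$ and suppose that $\beta$ requires $n(k-1)+2$ atoms. Then at every $t$ satisfying the conditions of Theorem \ref{odd}, all $G_l$ are positive definite, (ii) holds, and $\gamma_1/\gamma_0\notin J$. Fix such a $t$ and add $z_l$ to each $s^l_{2k-3}$, where $z$ lies in
$$W=\Big\{z\in\RR^n\colon\sum_lz_l\alpha_l^j=0\text{ for }j=0,1,2\Big\}.$$
This preserves \eqref{splitting} and the $G_l$. Let $\kappa_l>0$ be the last diagonal entry of $G_l^{-1}$. The functions
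$$P_1(z)=\gamma_1-\alpha_1\gamma_0,\qquad P_2(z)=\alpha_n\gamma_0-\gamma_1$$
are quadratic polynomials on $W$ and are positive at $0$. Their quadratic parts are
$$-\sum_l\kappa_l(\alpha_l-\alpha_1)z_l^2\qquad\text{and}\qquad-\sum_l\kappa_l(\alpha_n-\alpha_l)z_l^2.$$
These are negative definite on $W$, because a nonzero $z\in W$ has at least two nonzero entries. So $P_1$ and $P_2$ have exactly one zero each on every ray from $0$.

If the two zeros on some ray were different, then at the nearer one we would have $\gamma_0>0$ and $\gamma_1/\gamma_0\in\{\alpha_1,\alpha_n\}\subseteq J$, which is excluded. Hence $P_1$ and $P_2$ have the same two zeros on every line through $0$, and $P_2(0)P_1=P_1(0)P_2$ on $W$. Comparing quadratic parts, we find $a\in\RR$ such that the form $\sum_l\kappa_l(\alpha_l-a)z_l^2$ vanishes on $W$. Since $n\geq5$, the vectors $(w_l)_l$ and $((\alpha_l-a)w_l)_l$ lie in $W$ by \eqref{w}. Polarization gives $\sum_l\kappa_l(\alpha_l-a)^2w_l^2=0$, a contradiction.

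\medskip\noindent\textit{Lower bound in (4).} Let $k\geq n-2$. Let $\beta$ come from a measure with $k$ atoms on the line $y=\alpha_1$ and with atoms at $x=1,\dots,k-1$ on every other line. The polynomial $(y-\alpha_1)\prod_{i=1}^{k-1}(x-i)^2$ is nonnegative on $K$ and is annihilated by $L_\beta$. So for any representing measure $\mu$ and any $l\geq2$, the measure $\mu_l$ is supported in $\{1,\dots,k-1\}$. It is then determined by its moments $L_\beta(x^i\lambda_l)$, $i\leq k-2$, which are given because $k+n-3\leq 2k-1$. Consequently the moments of $\mu_1$ up to order $2k-1$ are determined too, and $\supp\mu_1$ has at least $k$ points. In total, $n(k-1)+1$ atoms are needed.

\medskip\noindent\textit{Lower bound in (3).} Let $\nu$ be a $(k-1)$--atomic measure on $\RR$ and let $m_1,\dots,m_n>0$. Let $\beta$ be the moment sequence of $\sum_lm_l\nu\otimes\delta_{\alpha_l}$, except that $\beta_{2k-2,0}$, $\beta_{2k-2,1}$ and $\beta_{2k-1,0}$ are still to be chosen. These three moments do not occur in \eqref{rel}, and all $G_l$ are positive definite. For $n=3$, choose them so that $\gamma_0>0$ and $\alpha_1<\gamma_1/\gamma_0<\alpha_2$. Then $\varepsilon=2$ in Theorem \ref{odd}.

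For $n=4$, all solutions of \eqref{splitting} arise from the moments of the $m_l\nu$ by adding $\sigma w_l$ to $s^l_{2k-3}$, where $\sigma\in\RR$. This adds $2\varphi\sigma w_l+\kappa\sigma^2w_l^2/m_l$ to $g_l^TG_l^{-1}g_l$, where $\varphi\in\RR$ and $\kappa>0$ depend only on $\nu$. By \eqref{w}, the linear terms cancel in $\gamma_0$ and $\gamma_1$. So we can choose $\beta_{2k-2,0}$ and $\beta_{2k-2,1}$ such that
$$\gamma_j=(1-\sigma^2)\,\kappa\sum_l\frac{w_l^2\alpha_l^j}{m_l}\qquad(j=0,1).$$
Choose the $m_l$ so that the mean of the $\alpha_l$ with weights $w_l^2/m_l$ is not one of the $\alpha_l$. Then choose $\beta_{2k-1,0}$ so that $\eta\neq0$ at $\sigma=\pm1$. The conditions of Theorem \ref{odd} now hold exactly for $|\sigma|<1$, and always with $\varepsilon=2$.
\end{proof}

\end{document}
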